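# Polynomial-Time Learning of Overcomplete Hidden Markov Models under Multi-Step Observability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that learns an overcomplete hidden Markov model in total variation from independent sequences, under multi-step observability alone. For an alphabet of size $M$ and an observability window $\ell$, its cost is polynomial in $M^\ell$, the horizon, and the inverses of the observability constant and of the accuracy. The best previous bound for this class was quasi-polynomial. The emission and transition matrices may both be singular, and nothing is assumed about the time-reversed chain. More generally, the algorithm learns any process whose dependence on the past can be detected by $d$ known statistics of the future, with a sample size polynomial in $d$ and linear in $M$. It uses third order moments with two small side views, and builds the view of the past from the residuals of a least squares problem. We also treat Kalman-observable models and nonparametric emission densities.

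## 1. Introduction

Hidden Markov models (HMMs) describe a time series through a Markov chain that is not observed. They are among the simplest models in which a prediction can depend on the whole past, and this is what makes them difficult to learn.

Formally, let $(X_t)$ be a Markov chain on $K$ states. Given the chain, the observations $Y_t$ are independent and the law of $Y_t$ is determined by $X_t$. Transitions and emissions may change with $t$. When the observations take $M<K$ values, the model is called *overcomplete*.

Our goal is to estimate the law of $(Y_1,\dots,Y_T)$ in total variation, in polynomial time, from independent copies of the sequence. Some assumption is needed, since the general problem contains learning parities with noise (Mossel and Roch, 2006).

### 1.1 Learning from a view of the future

Mossel and Roch (2006), Hsu et al. (2012) and Anandkumar et al. (2012) give polynomial-time algorithms when the transition and emission matrices are well conditioned. Windows of observations extend these methods to overcomplete models that are generic (Huang et al., 2016), suitably sparse (Sharan et al., 2017) or randomly perturbed (Bhaskara et al., 2019). All these results are two-sided: a fixed window of the past and a fixed window of the future must both reveal the predictive state.

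The natural one-sided condition is *multi-step observability*: distant laws of the hidden state give distant laws of the next $\ell$ observations. It makes the problem statistically tractable, by likelihood methods that are not known to run in polynomial time (Liu et al., 2022; Chen et al., 2023).

On the computational side, Golowich et al. (2023) prove that for $\ell=1$, with observability constant $\gamma_0$, the filter forgets its initial condition in $O(\gamma_0^{-4}\log(KT/\epsilon))$ steps. They raise the multi-step and overcomplete cases as questions, in the context of planning. Enumerating windows leads to quasi-polynomial algorithms, whose exponent also grows polynomially in $1/\gamma_0$. Liu and Moitra (2025) record quasi-polynomial time as what is known under multi-step observability. Polynomial time is available when the learner can make conditional queries (Kakade et al., 2023; Liu and Moitra, 2025).

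We show that passive samples suffice. To our knowledge, this is the first polynomial-time algorithm for multi-step observable HMMs.

The following example shows why a fixed window of the past cannot work. Fix $S\subset[T]$. The process emits fair bits, but at each step it stops with probability $1/T$. It then emits a sign, equal with probability $3/4$ to the parity of the earlier bits with positions in $S$, followed by blanks. This is an HMM with seven states, and the law of the next symbol determines the law of the whole future, with condition number $O(T)$. Yet a function of the past that ignores a single past position of $S$ is uncorrelated with the sign. Useful functions of the past have to be discovered.

### 1.2 Plug-in procedure

Our moments resemble those of the spectral method of Lehéricy (2018). Its third order moments have format $m\times M\times m$: only the middle observation is resolved finely, and the two sides are reduced to a few coordinates. The variance is then linear in $M$. That work also separates estimation from selection, the second step using nothing but a variance bound.

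We use this format to keep the sample size linear in $M$, and this selection step in Section 4.3. The right side of our moments is a given *future view* of dimension $d$. The left side is a dictionary of about $d$ *past views*. The prediction step accepts any dictionary with accurately estimated moments. For each history, it computes coefficients along the whole path by one least squares problem. Its error is controlled by the norm of the solution, and no singular value of a moment matrix appears (Theorem 2).

Solving for coefficients along a whole history, and enlarging a basis under a determinant potential, are ideas used with logit queries by Golowich et al. (2025). The telescoping of errors through the true operators is standard for predictive state representations, see Chen et al. (2023). Past views play the role of instrumental variables, as in Hefny et al. (2015).

### 1.3 Construction of the past views

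Without queries, the difficulty is to find a missing past view. The obvious choice is the current estimate of the filter. But this can only reveal directions that are larger than the current error, and the resulting bound is multiplied by a factor at each time step.

Our main new ingredient is Theorem 3. Given a history, we extend it at random using the *estimated* law, solve the least squares problem on the extended path, and use the coordinates of the normalized solution as past views. If the solution is large on average, one of these views has a moment that the dictionary does not explain. This holds however poor the estimated law is, so errors do not compound. Testing a predictor against statistics of its own output is in the spirit of multicalibration (Hébert-Johnson et al., 2018).

Section 2 presents the prediction procedure. Section 3 constructs the past views and proves the main result, Theorem 5. Section 4 applies it to HMMs, and Section 5 discusses its limits. The proofs of two lemmas are in Appendix A.

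### 1.4 Notations

- $[M]=\{1,\dots,M\}$ and $x_{s:t}=(x_s,\dots,x_t)$. The word $h$ followed by the symbol $y$ is $hy$.
- $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix.
- $d_{TV}$ is half the $\mathbf L^1$ distance.
- For a law $q$ on $[M]^t$ and a word $h$ of length $s\le t$, $q(h)$ is the probability of the prefix $h$.
- $C$ denotes a universal constant whose value may change.

Running times count arithmetic operations, square roots, evaluations of the future view and draws from explicit finite distributions.

## 2. The path-by-path prediction procedure

Section 2.1 states the assumptions. Section 2.2 defines the predictor and bounds its error.

### 2.1 Framework and assumptions

Let $(Y_1,\dots,Y_{T'})$ be a random sequence in a measurable space $\mathcal Y$, with $T'\ge T$. Fix a partition of $\mathcal Y$ into $M$ cells and let $Z_t\in[M]$ be the cell of $Y_t$. For a finite alphabet, take $Z_t=Y_t$. We write $P_t$ for the law of $Z_{1:t}$ and $p(h)$ for the probability of a prefix $h$. The target is $P_T$.

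A *future view* is a family of known functions $\psi_t=\psi_t(Y_{t+1:T'})\in[-1,1]^d$, $0\le t\le T$, whose first coordinate is the constant 1. Our only assumption on the process involves a known constant $\gamma\in(0,1]$.

**[Hview]** For all $t<T$, all bounded measurable $g$ and all measurable $\varphi$ with $|\varphi|\le1$,
$$\big|\mathbb E[g(Y_{1:t})\,\varphi(Y_{t+1:T'})]\big|\le\gamma^{-1}\big\|\mathbb E[g(Y_{1:t})\,\psi_t]\big\|.$$

In words, a function of the past that is correlated with the future is correlated with the view. Hidden states are not mentioned.

For $h\in[M]^t$, let $v(h)=\mathbb E[\mathbf 1_{Z_{1:t}=h}\,\psi_t]$. Its first coordinate is $p(h)$. Set $\kappa=d^{3/2}/\gamma\ge1$.

**Lemma 1.** *Assume **[Hview]**. There exist $d\times d$ matrices $B_t(y)$, for $t\in[T]$ and $y\in[M]$, such that $v(hy)=B_t(y)v(h)$ for all $h\in[M]^{t-1}$, and*
$$\sum_{y_s,\dots,y_t}\|B_t(y_t)\cdots B_s(y_s)\|\le\kappa\qquad\text{for all }1\le s\le t\le T.$$

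**Proof.** See Appendix A.1. ∎

These matrices are used only in the analysis.

A *past view at time* $s\in[T-1]$ is a map $g:[M]^s\to[-1,1]$, possibly using auxiliary randomness independent of the data. Let $\bar g(h)$ be the mean of $g(h)$. The moments of $g$ are
$$j(g)=\mathbb E[g(Z_{1:s})\psi_s]=\sum_h\bar g(h)v(h),\qquad w(g,y)=\mathbb E[g(Z_{1:s})\mathbf 1_{Z_{s+1}=y}\,\psi_{s+1}].$$
By Lemma 1, $w(g,y)=B_{s+1}(y)j(g)$.

A *dictionary* is built from $m_s\ge0$ past views at each time $s\in[T-1]$. It consists of $d\times m_s$ matrices $J_s$ and $W_{s+1}(y)$, whose columns are estimates of the vectors $j(g)$ and $w(g,y)$. Thus $W_{s+1}$ is an array of format $d\times M\times m_s$. The dictionary also contains estimates $W_1(y)$ of the vectors $v(y)$.

For the analysis, put $J_0=v(\emptyset)$ and
$$\Delta_s(y)=W_s(y)-B_s(y)J_{s-1},\qquad s\in[T].$$
The variance bound we require is the following, where $\theta\in(0,1]$.

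**[H($\theta$)]** For all $s\in[T]$, $\ \sum_y\|\Delta_s(y)\|\le\theta$.

### 2.2 Estimator and error inequality

Let $0\le t<T$ and let $q$ be any law on $[M]^t$ that gives positive mass to every word. For $x\in[M]^t$, write $q_s=q(x_{1:s})$, with $q_0=1$.

Let $z(x)=(c_s,r_s)_{s\in[t]}$, with $c_s\in\mathbb R^{m_s}$ and $r_s\in\mathbb R^d$, be the vector of smallest Euclidean norm such that
$$J_sc_s+\theta r_s=\frac{q_{s-1}}{q_s}\,W_s(x_s)\,c_{s-1}\quad\text{for all }s\in[t],\qquad\text{where }c_0=1.\tag{1}$$
The system is always feasible, since the $r_s$ are free. Each $c_s$ may depend on the whole of $x$, including the symbols after time $s$.

Let $u(x,y)$ be the first coordinate of $W_{t+1}(y)c_t$. Extend $q$ to a positive law $q^+$ on $[M]^{t+1}$ by
$$q^+(y\mid x)\ \propto\ \max(u(x,y),0)+\theta/M.\tag{2}$$

**Theorem 2.** *Assume **[Hview]** and **[H($\theta$)]**. Then*
$$d_{TV}(q^+,P_{t+1})\le d_{TV}(q,P_t)+\theta+\sqrt{2T\kappa\theta\,\big(1+\mathbb E_{x\sim q}\|z(x)\|\big)}.$$

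**Proof.** Fix $x$ and set $e_s=q_sJ_sc_s-v(x_{1:s})$, so that $e_0=0$. By (1) and Lemma 1,
$$e_s=B_s(x_s)e_{s-1}+q_{s-1}\Delta_s(x_s)c_{s-1}-\theta q_sr_s,$$
$$q_tW_{t+1}(y)c_t-v(xy)=B_{t+1}(y)e_t+q_t\Delta_{t+1}(y)c_t.$$
Let $N(x)=\max(1,\|z(x)\|)$, which bounds every $\|c_s\|$ and $\|r_s\|$. Unrolling the recursion and keeping the first coordinate gives
$$\sum_y|q(x)u(x,y)-p(xy)|\le N(x)\,\omega(x),$$
where
$$\omega(x)=\theta q_t+\sum_{s=1}^t\big(q_{s-1}\|\Delta_s(x_s)\|+\theta q_s\big)\sum_y\|B_{t+1}(y)B_t(x_t)\cdots B_{s+1}(x_{s+1})\|.$$
In the $s$-th term, sum first over $x_{s+1:t}$ using Lemma 1, then over $x_{1:s}$ using **[H($\theta$)]**. This yields
$$\sum_x\omega(x)\le\theta+2t\kappa\theta\le2T\kappa\theta.$$

Let $a(y)$ be $q(x)$ times the right-hand side of (2). Then $\sum_y|a(y)-p(xy)|\le N(x)\omega(x)+\theta q(x)$. Rescaling $a$ to have total mass $p(x)$ at most doubles this distance. Hence, when $p(x)>0$, the total variation distance $D(x)$ between $q^+(\cdot\mid x)$ and $p(\cdot\mid x)$ satisfies
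$$p(x)D(x)\le N(x)\omega(x)+\theta q(x).$$

Couple $q$ and $P_t$ maximally, and then couple the last symbols. Since $D(x)\le1$,
$$d_{TV}(q^+,P_{t+1})-d_{TV}(q,P_t)\le\sum_x\min(p(x),q(x))D(x)\le\theta+\sum_x\min\big(q(x),N(x)\omega(x)\big).$$
Bound the last minimum by $\sqrt{q(x)N(x)}\sqrt{\omega(x)}$ and apply the Cauchy–Schwarz inequality. ∎

The previous error $d_{TV}(q,P_t)$ enters with coefficient one. It remains to make $\mathbb E_q\|z\|$ polynomially bounded, whatever $q$ is.

## 3. Past views and theoretical guarantees

Section 3.1 shows that a large solution of (1) exposes a missing past view. Section 3.2 gives the algorithm and the main result, and Section 3.3 bounds the running time.

### 3.1 Candidate views

Keep $t$, $q$ and the dictionary fixed. Write $\bar z=(\bar c_s,\bar r_s)_{s\in[t]}$ for $z/\|z\|$, with $\bar z=0$ if $z=0$. A *completion* of a word is a draw $x\sim q$ conditioned to begin with that word.

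The *candidates* at time $s\in[t]$ are the following randomized past views of $h\in[M]^s$.

- **(a)** Each coordinate of $\bar c_s(x)$ and of $\bar r_s(x)$, where $x$ is a completion of $h$.
- **(b)** If $s<t$, for each $y\in[M]$, each coordinate of $\bar r_{s+1}(x)$, where $x$ is a completion of $hy$.

They take values in $[-1,1]$. They are functions of the past only, because the continuation is simulated and not read from the data. Set
$$\Lambda_s=J_sJ_s^\top+\theta^2I_d.$$

**Theorem 3.** *Assume **[Hview]** and **[H($\theta$)]**, and that $m_s\le m$ for all $s\in[t]$. If every candidate $g$ at every time $s\in[t]$ satisfies $\|\Lambda_s^{-1/2}j(g)\|\le2$, then*
$$\mathbb E_{x\sim q}\|z(x)\|\le1+2T\big(m+d(\kappa+2)\big).$$

**Proof.** The first step is to build a solution of (1) that is linear in the true vectors $v(x_{1:s})$. Let
$$\xi_s=\Lambda_s^{-1/2}\,\frac{v(x_{1:s})}{q_s},\qquad c_s^*=J_s^\top\Lambda_s^{-1/2}\xi_s,\qquad c^*_0=1.$$
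Since $J_sJ_s^\top=\Lambda_s-\theta^2I_d$,
$$J_sc_s^*=\frac{v(x_{1:s})}{q_s}-\theta^2\Lambda_s^{-1/2}\xi_s.$$
Define $r_s^*$ by (1). Substitute $W_s=B_sJ_{s-1}+\Delta_s$ and use $B_s(x_s)v(x_{1:s-1})=v(x_{1:s})$. The terms $v(x_{1:s})/q_s$ cancel, and we obtain
$$r_1^*=\theta\Lambda_1^{-1/2}\xi_1+\frac{\Delta_1(x_1)}{\theta q_1},\qquad r_s^*=\theta\Lambda_s^{-1/2}\xi_s+\frac{q_{s-1}}{q_s}A_s(x_s)\,\xi_{s-1}\quad(s\ge2),$$
where
$$A_s(y)=\theta^{-1}\Delta_s(y)J_{s-1}^\top\Lambda_{s-1}^{-1/2}-\theta B_s(y)\Lambda_{s-1}^{-1/2}.$$
The matrices $J_s^\top\Lambda_s^{-1/2}$ and $\theta\Lambda_s^{-1/2}$ have norm at most one. Therefore $\sum_y\|A_s(y)\|\le1+\kappa$.

The vector $z(x)$ is the orthogonal projection of the origin on the affine space defined by (1). That space contains $z^*(x)=(c_s^*,r_s^*)_s$, so $\langle z,z^*-z\rangle=0$. Hence, for every $x$,
$$\|z(x)\|=\sum_{s=1}^t\big(\langle\bar c_s,c_s^*\rangle+\langle\bar r_s,r_s^*\rangle\big).\tag{3}$$

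The second step is to average (3) under $q$. Let $\zeta(x)$ be a coordinate of $\bar c_s$ or $\bar r_s$, and let $g$ be the corresponding candidate of type (a). The probability of each prefix cancels the denominator of $\xi_s$:
$$\mathbb E_q[\zeta\,\xi_s]=\Lambda_s^{-1/2}\sum_{h\in[M]^s}\mathbb E_q[\zeta\mid x_{1:s}=h]\,v(h)=\Lambda_s^{-1/2}j(g).$$
This vector has norm at most 2. Summing over coordinates,
$$\mathbb E_q\langle\bar c_s,c_s^*\rangle\le2m,\qquad\mathbb E_q\langle\bar r_s,\theta\Lambda_s^{-1/2}\xi_s\rangle\le2d.$$

Now let $s\ge2$ and let $\zeta$ be a coordinate of $\bar r_s$. Let $(g_y)_{y\in[M]}$ be the corresponding candidates of type (b) at time $s-1$. In the same way,
$$\mathbb E_q\Big[\zeta\,\frac{q_{s-1}}{q_s}A_s(x_s)\xi_{s-1}\Big]=\sum_yA_s(y)\Lambda_{s-1}^{-1/2}\sum_{h\in[M]^{s-1}}\mathbb E_q[\zeta\mid x_{1:s}=hy]\,v(h)=\sum_yA_s(y)\Lambda_{s-1}^{-1/2}j(g_y).$$
This vector has norm at most $2(1+\kappa)$, so the $d$ coordinates contribute at most $2d(1+\kappa)$.

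The remaining part of $r_1^*$ contributes at most $\theta^{-1}\sum_y\|\Delta_1(y)\|\le1$. Adding these bounds proves the theorem. ∎

The proof does not use any closeness of $q$ to $P_t$. Note also that the bound does not depend on $M$.

### 3.2 The algorithm

> **Algorithm 1: Estimation of $P_T$ from a future view**
>
> **Data:** a level $\theta\in(0,1]$ and independent batches of $n_0$ sequences.
>
> **Result:** a law $\hat P$ on $[M]^T$, given by its successive conditional laws.
>
> **[Step 1]** On a first batch, let $W_1(y)$ be the empirical mean of $\mathbf 1_{Z_1=y}\psi_1$. Set $m_s=0$ for all $s\in[T-1]$. Set $t=0$ and let $q$ be the law of the empty word.
>
> **[Step 2]** On a new batch, compute the empirical moments $\hat j(g)$ and $\hat w(g,\cdot)$ of all candidates. Use independent completions for different sequences.
>
> **[Step 3]** If some candidate $g$, at some time $s$, satisfies $\|\Lambda_s^{-1/2}\hat j(g)\|\ge1$, choose one. Append $\hat j(g)$ to $J_s$ and $\hat w(g,y)$ to $W_{s+1}(y)$ for each $y$. Return to Step 2.
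>
> **[Step 4]** Otherwise, store a copy of the dictionary and define the next conditional law by (2), using this copy. Replace $q$ by $q^+$ and $t$ by $t+1$. If $t<T$, return to Step 2. If $t=T$, output $\hat P=q$.

Given $\theta$ and $\delta\in(0,1)$, set
$$m=\Big\lceil4d\log_2\frac{2d}\theta\Big\rceil,\qquad\tau=\frac\theta{2\kappa m},\qquad n_0=\Big\lceil\frac{4d}{\tau^2}\Big(M+2\log\frac{8T^2m^2M}\delta\Big)\Big\rceil.$$

**Lemma 4.** *The algorithm always keeps $m_s\le m$ for all $s$, and uses at most $T(m+1)$ batches. With probability at least $1-\delta$, all the estimates it computes satisfy*
$$\|\hat j(g)-j(g)\|\le\tau,\qquad\sum_y\|\hat w(g,y)-w(g,y)\|\le\tau,\qquad\sum_y\|W_1(y)-v(y)\|\le\tau.\tag{4}$$

**Proof.** See Appendix A.2. ∎

We can now state the main result.

**Theorem 5.** *Assume **[Hview]** and let $\epsilon,\delta\in(0,1)$. Run Algorithm 1 with the largest $\theta\in\{1,\frac12,\frac14,\dots\}$ such that $16T^4\kappa^2m\theta\le\epsilon^2$. Then*
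$$d_{TV}(\hat P,P_T)\le\epsilon$$
*with probability at least $1-\delta$. The number of sequences used is at most*
$$C\,\frac{T^9d^{15}}{\gamma^6\epsilon^4}\Big(M+\log\frac1\delta\Big)\log^6\frac{2dT}{\gamma\epsilon}.$$
*The algorithm runs in time polynomial in $M,d,T,1/\gamma,1/\epsilon$ and $\log(1/\delta)$. The output can be sampled, and its probabilities and conditional probabilities given a prefix can be evaluated, in polynomial time.*

**Proof.** We work on the event (4). For $s\ge1$, each column of $\Delta_{s+1}(y)$ has the form
$$\big(\hat w(g,y)-w(g,y)\big)-B_{s+1}(y)\big(\hat j(g)-j(g)\big).$$
Its norms sum over $y$ to at most $(1+\kappa)\tau\le2\kappa\tau$. There are at most $m$ columns and $2\kappa\tau m=\theta$. The bound for $\Delta_1$ is part of (4). So **[H($\theta$)]** holds throughout the run.

Whenever Step 4 is reached, every candidate satisfies $\|\Lambda_s^{-1/2}j(g)\|\le1+\tau/\theta\le2$. Theorem 3 applies. Since $m\ge4d$ and $\kappa\ge1$, it gives
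$$1+\mathbb E_q\|z\|\le2+\tfrac72T\kappa m\le4T\kappa m.$$
By Theorem 2, each passage through Step 4 increases the error by at most
$$\theta+\sqrt{8T^2\kappa^2m\theta}\le4T\kappa\sqrt{m\theta}.$$
The error is zero at $t=0$ and there are $T$ passages. The final error is thus at most $4T^2\kappa\sqrt{m\theta}\le\epsilon$.

The choice of $\theta$ ensures that $1/\theta\le32T^4\kappa^2m/\epsilon^2$ and $m\le Cd\log(2dT/(\gamma\epsilon))$. Substituting in $T(m+1)n_0$ gives the sample size. The running time is bounded in Section 3.3. ∎

**Remark 6.** The data enter only through (4). Suppose their law is within total variation distance $\tau/(4\sqrt d)$ of a law satisfying **[Hview]**. Each error in (4) then changes by at most $\tau/2$. With batches of size $4n_0$, the algorithm still learns the second law to accuracy $\epsilon$.

### 3.3 Algorithmic complexity

A conditional law $q(\cdot\mid x_{1:s})$ is computed from a stored dictionary and from the earlier conditional probabilities of the *same* word. It requires one least squares problem with at most $T(m+d)$ unknowns. Evaluating or completing a word therefore requires at most $T$ such problems.

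The dictionary contains only numerical matrices. The views that produced them are never called again, so there are no nested simulations.

In Step 2, each sequence requires at most $T(M+1)$ completions, and one more least squares problem for each completion. By Lemma 4, the whole run solves $O(T^3Mmn_0)$ such problems, which is polynomial.

## 4. Applications

For an HMM, **[Hview]** follows from a condition on one matrix per time step. Let $\Psi_t$ be the $K\times d$ matrix whose $k$-th row is the mean of $\psi_t$ when the chain is started from $X_{t+1}=k$. Given $g$, let $a_k=\mathbb E[g(Y_{1:t})\mathbf 1_{X_{t+1}=k}]$. By the Markov property, $|\mathbb E[g\varphi]|\le\|a\|_1$ and $\mathbb E[g\psi_t]=\Psi_t^\top a$. So the inequality in **[Hview]** holds at time $t$ as soon as
$$\|\Psi_t^\top a\|\ge\gamma\|a\|_1\quad\text{for all }a\in\mathbb R^K.\tag{5}$$

### 4.1 Multi-step observable models

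Let $\mathcal Y=[M]$ and $T'=T$. Let $\mathbf O_t$ be the $K\times M^\ell$ matrix whose $k$-th row is the law of $Y_{t+1:t+\ell}$ started from $X_{t+1}=k$. Fix $\gamma_0\in(0,1]$.

**[Hobs]** For all $t\le T-\ell$ and all laws $b,b'$ on $[K]$, $\ \|\mathbf O_t^\top(b-b')\|_1\ge\gamma_0\|b-b'\|_1$.

**Corollary 7.** *Under **[Hobs]**, the law of $Y_{1:T}$ can be learned to total variation distance $\epsilon$, with probability at least $1-\delta$, in time and sample size polynomial in $M^\ell,T,1/\gamma_0,1/\epsilon$ and $\log(1/\delta)$.*

**Proof.** Let $\psi_t$ list the constant 1 and the indicators of the values of $Y_{t+1:\min(t+\ell,T)}$, padded with zeros. Then $d=M^\ell+1$. When $t>T-\ell$, the view describes the whole future, and the inequality in **[Hview]** holds with $\gamma=M^{-\ell/2}$.

Otherwise, let $a\in\mathbb R^K$ have sum $\alpha$, so that $|\alpha|\le\|\mathbf O_t^\top a\|_1$. For any law $b$, the vector $a-\alpha b$ is a multiple of a difference of two laws. Hence
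$$\|a\|_1\le|\alpha|+\gamma_0^{-1}\big(\|\mathbf O_t^\top a\|_1+|\alpha|\big)\le3\gamma_0^{-1}M^{\ell/2}\|\mathbf O_t^\top a\|.$$
This is (5) with $\gamma=\gamma_0/(3M^{\ell/2})$, and Theorem 5 applies. ∎

Observability forces $M^\ell\ge K$. When $\ell=O(\log_MK)$, which is the smallest possible order, the cost is polynomial in $K$, even for binary observations. The chain may be nonstationary, reducible or periodic, and its states may be arbitrarily rare.

### 4.2 Kalman-observable models

The view need not describe the joint law of a window. Consider a homogeneous HMM with transition matrix $\mathbf Q$ and $K\times M$ emission matrix $\mathbf O$. Its observability matrix, in the sense of linear systems, is
$$\Gamma=[\mathbf O,\ \mathbf Q\mathbf O,\ \dots,\ \mathbf Q^{\ell-1}\mathbf O].$$

**Corollary 8.** *Assume that the $K$-th singular value of $\Gamma$ is at least $\rho\in(0,1]$. From sequences of length $T+\ell$, the law of $Y_{1:T}$ can be learned to distance $\epsilon$, with probability at least $1-\delta$, in time and sample size polynomial in $M,\ell,T,1/\rho,1/\epsilon$ and $\log(1/\delta)$.*

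**Proof.** Let $\psi_t$ list the constant 1 and the indicators $\mathbf 1_{Y_{t+i}=y}$ for $i\in[\ell]$ and $y\in[M]$. Then $d=\ell M+1$ and $K\le\ell M$. Condition (5) holds with $\gamma=\rho/\sqrt K$. ∎

Here the cost is polynomial in $\ell$ itself. For example, let $\mathbf Q$ be a cyclic shift, and let the symbol 1 have probability $3/4$ in one state and $1/4$ in the others. Corollary 8 applies with $\ell=K$ and $\rho=1/2$. Condition **[Hobs]** fails for every $\ell\le K-2$, so that enumerating an observable window has exponential cost.

### 4.3 Nonparametric emission densities

Let $\mathcal Y=[0,1]$ and let $Y_{1:T}$ have density $f^*$. Assumption **[Hview]** does not depend on the partition, so one view serves at every resolution. We select the resolution by the method of Goldenshluger and Lepski (2011), in the plug-in form of Lehéricy (2018).

Let $\mathcal M$ be the set of powers of two up to the sample size $n\ge2$. For $M\in\mathcal M$, let $\Pi_M$ denote averaging over the regular grid with $M$ cells per coordinate. Let $\hat f_M$ be the histogram density given by Algorithm 1 with accuracy $\sigma(M)/2$, where
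$$\sigma(M)=C\Big(\frac{T^9d^{15}\,(M+\log(n/\delta))}{\gamma^6\,n}\Big)^{1/4}\log^{3/2}\frac{2dTn}\gamma.$$
If $\sigma(M)\ge2$, take the uniform density. By Theorem 5, with probability at least $1-\delta/2$,
$$\|\hat f_M-\Pi_Mf^*\|_1\le\sigma(M)\quad\text{for all }M\in\mathcal M.$$

The distance $\|\hat f_M-\hat f_{M'}\|_1$ is twice the mean of $(1-\hat f_{M'}/\hat f_M)_+$ under $\hat f_M$. By Hoeffding's inequality, simulation gives in polynomial time estimates $D(M,M')$ that are all within $\sigma(1)$ of these distances, with probability at least $1-\delta/2$. Set
$$A(M)=\max_{M'\ge M}\{D(M,M')-3\sigma(M')\}_+,\qquad\hat M\in\operatorname*{arg\,min}_{M\in\mathcal M}\{A(M)+4\sigma(M)\}.$$

**Corollary 9.** *Assume **[Hview]**. With probability at least $1-\delta$,*
$$\|\hat f_{\hat M}-f^*\|_1\le\min_{M\in\mathcal M}\{3\,b(M)+9\,\sigma(M)\},\qquad b(M)=\|f^*-\Pi_Mf^*\|_1.$$
*For an HMM with emission densities $f_{t,k}$,*
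$$b(M)\le\sum_{t=1}^T\sum_{k=1}^K\mathbb P(X_t=k)\,\|f_{t,k}-\Pi_Mf_{t,k}\|_1.$$

**Proof.** Averaging is a contraction of $\mathbf L^1$ and the grids are nested. So $\|\Pi_{M'}f^*-\Pi_Mf^*\|_1\le b(M)$ for $M'\ge M$. Since $\sigma$ is nondecreasing, $A(M)\le b(M)$ on the two events above.

Fix $M$. If $\hat M\ge M$, then
$$\|\hat f_{\hat M}-\hat f_M\|_1\le A(M)+4\sigma(\hat M)\le2A(M)+4\sigma(M).$$
If $\hat M<M$, the same distance is at most $A(\hat M)+4\sigma(M)\le A(M)+8\sigma(M)$. Adding $\|\hat f_M-f^*\|_1\le\sigma(M)+b(M)$ proves the first claim.

For the second claim, condition on the hidden path and replace the factors of the product density one at a time. ∎

Each state contributes to the bias according to its own weight and regularity, although the states need not be identifiable. Because of the exponent $1/4$ in $\sigma$, we do not obtain the usual minimax rates.

## 5. Conclusion and perspectives

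A well-conditioned view of the future suffices to learn a process in polynomial time from passive samples. The view of the past, which spectral methods take as given, can be constructed from the data. This settles polynomial-time learnability for multi-step observable HMMs.

The dependence on the view is unavoidable. Without a given view, the problem contains noisy parities. Every law on $[M]^\ell$ satisfies **[Hview]** with the view of Section 4.1, so the sample size in Theorem 5 must grow polynomially with $d$. The linear dependence on $M$ is already necessary for $T=1$.

The exponents of $T$, $d$ and $1/\gamma$ have not been optimized. The factor $\epsilon^{-4}$ comes from the Cauchy–Schwarz step in Theorem 2, and we do not know whether $\epsilon^{-2}$ can be reached efficiently. Finally, our estimator is an autoregressive law and not an HMM. Proper learning under **[Hobs]** is left open.

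## Appendix A. Proofs

### A.1 Proof of Lemma 1

Let $V_t\subset\mathbb R^d$ be the linear space of the vectors $\mathbb E[g(Y_{1:t})\psi_t]$, for $g$ bounded and measurable. Given $u\in\mathbb R^d$, choose $g$ such that $\mathbb E[g\psi_{t-1}]$ is the orthogonal projection of $u$ on $V_{t-1}$, and set
$$B_t(y)u=\mathbb E[g(Y_{1:t-1})\,\mathbf 1_{Z_t=y}\,\psi_t].$$
Each coordinate of $\mathbf 1_{Z_t=y}\psi_t$ is a function of $Y_{t:T'}$ bounded by one. By **[Hview]**, the right-hand side does not depend on the choice of $g$. It is therefore linear in $u$. Taking $g=\mathbf 1_{Z_{1:t-1}=h}$ gives $B_t(y)v(h)=v(hy)$.

Now let $u$ be a unit vector and let $g$ be associated with $u$ at time $s-1$. By induction on $t$,
$$B_t(y_t)\cdots B_s(y_s)u=\mathbb E[g\,\mathbf 1_{Z_{s:t}=y_{s:t}}\,\psi_t].$$
Choose unit vectors $a(y_{s:t})$ whose inner products with these vectors equal their norms. The sum of the norms over $y_{s:t}$ is then $\mathbb E[g\varphi]$, where $\varphi=\langle a(Z_{s:t}),\psi_t\rangle$. This function of $Y_{s:T'}$ is bounded by $\sqrt d$, so the sum is at most $\sqrt d/\gamma$.

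The operator norm of a matrix is at most the sum of the norms of its columns. Letting $u$ range over the canonical basis gives the bound $d^{3/2}/\gamma$. ∎

### A.2 Proof of Lemma 4

**Size of the dictionary.** Appending $\hat j$ to $J_s$ multiplies $\det\Lambda_s$ by $1+\|\Lambda_s^{-1/2}\hat j\|^2\ge2$. Every empirical moment satisfies $\|\hat j\|^2\le d$, so $\operatorname{tr}\Lambda_s\le d(\theta^2+m_s)$. By the inequality of arithmetic and geometric means,
$$2^{m_s}\theta^{2d}\le\det\Lambda_s\le(\theta^2+m_s)^d.$$
If $m_s\ge1$, the ratio $a=m_s/d$ thus satisfies $a\le\log_2a+\log_2(2d/\theta^2)$. Since $\log_2a\le(a+1)/2$,
$$a\le1+2\log_2(2d/\theta^2)\le4\log_2(2d/\theta),$$
that is $m_s\le m$. The number of batches is at most $1+(T-1)m+T\le T(m+1)$.

**Deviations.** Condition on everything that precedes a given batch. The candidates are then fixed. For each candidate, the sequences of the batch together with their completions are independent and identically distributed.

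Let $G=\sum_y\|\hat w(g,y)-w(g,y)\|$ for a candidate $g$ at time $s$. Since $\|\psi_{s+1}\|^2\le d$,
$$\mathbb E\,G\le\sum_y\sqrt{\frac{d\,\mathbb P(Z_{s+1}=y)}{n_0}}\le\sqrt{\frac{dM}{n_0}}\le\frac\tau2.$$
Changing one sequence and its completions changes $G$ by at most $2\sqrt d/n_0$. The bounded differences inequality gives
$$\mathbb P(G>\tau)\le\exp\Big(-\frac{n_0\tau^2}{8d}\Big)\le\frac{\delta}{8T^2m^2M}.$$
The same argument applies to $\hat j(g)$ and to $W_1$.

A batch involves at most $T(m+d+dM)\le2TmM$ candidates. The whole run therefore involves at most $8T^2m^2M$ inequalities, and a union bound proves (4). ∎

## References

A. Anandkumar, D. Hsu and S. M. Kakade. A method of moments for mixture models and hidden Markov models. *COLT*, 2012.

A. Bhaskara, A. Chen, A. Perreault and A. Vijayaraghavan. Smoothed analysis in unsupervised learning via decoupling. *FOCS*, 2019.

F. Chen, Y. Bai and S. Mei. Partially observable RL with B-stability: unified structural condition and sharp sample-efficient algorithms. *ICLR*, 2023.

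A. Goldenshluger and O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Annals of Statistics*, 2011.

N. Golowich, A. Liu and A. Shetty. Provably learning from modern language models via low logit rank. arXiv:2512.09892, 2025.

N. Golowich, A. Moitra and D. Rohatgi. Planning and learning in partially observable systems via filter stability. *STOC*, 2023. See also Planning in observable POMDPs in quasipolynomial time, arXiv:2201.04735.

Ú. Hébert-Johnson, M. Kim, O. Reingold and G. Rothblum. Multicalibration: calibration for the (computationally-identifiable) masses. *ICML*, 2018.

A. Hefny, C. Downey and G. Gordon. Supervised learning for dynamical system learning. *NeurIPS*, 2015.

D. Hsu, S. M. Kakade and T. Zhang. A spectral algorithm for learning hidden Markov models. *Journal of Computer and System Sciences*, 2012.

Q. Huang, R. Ge, S. M. Kakade and M. Dahleh. Minimal realization problems for hidden Markov models. *IEEE Transactions on Signal Processing*, 2016.

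S. M. Kakade, A. Krishnamurthy, G. Mahajan and C. Zhang. Learning hidden Markov models using conditional samples. *COLT*, 2023.

L. Lehéricy. State-by-state minimax adaptive estimation for nonparametric hidden Markov models. *Journal of Machine Learning Research*, 2018. arXiv:1706.08277.

A. Liu and A. Moitra. Model stealing for any low-rank language model. *STOC*, 2025. arXiv:2411.07536.

Q. Liu, A. Chung, C. Szepesvári and C. Jin. When is partially observable reinforcement learning not scary? *COLT*, 2022.

E. Mossel and S. Roch. Learning nonsingular phylogenies and hidden Markov models. *Annals of Applied Probability*, 2006.

V. Sharan, S. M. Kakade, P. Liang and G. Valiant. Learning overcomplete HMMs. *NeurIPS*, 2017.
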